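\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\thm}[1]{\medskip\noindent\emph{#1}}
\newcommand{\prf}{\smallskip\noindent\emph{Proof.} }
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Single counts and the coincidence-time loophole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Bell test that pairs detections by their timing also records how often
each detector fires. We include these single counts in the Larsson--Gill
inequality, with no new assumption on the hidden variables, and obtain a
necessary and sufficient condition for a local model with two settings and
two outcomes. Suitable two-qubit states violate it at any coincidence
probability above $(9-\sqrt{33})/4\approx81.39\%$, down from $87.87\%$, and
no quantum system does better. We also find the exact boundary for lossy,
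unequal detectors, and give a test that allows for memory. With $k$
outcomes and unrestricted numbers of settings, the threshold is exactly
$1/k$.
\end{abstract}

A violation of a Bell inequality \cite{Bell,CHSH} refutes local realism only
if the way the data were selected cannot account for it. The oldest example
is selection by inefficient detectors \cite{Pearle}. There, the
Clauser--Horne--Shimony--Holt (CHSH) test on a singlet needs an efficiency
of $82.84\%$ \cite{GM}. Eberhard \cite{Eberhard} lowered this to $2/3$ by
using single counts and weakly entangled states, and $2/3$ is optimal for
his test \cite{LS}. A second kind of selection occurs when two detections
are accepted as a pair only if they are close in time. Larsson and Gill
\cite{LG} showed that the CHSH test then needs a coincidence probability
above $3-3/\sqrt2\approx87.87\%$. The chained inequalities need still more
\cite{JL}. Other work avoids the problem by changing how the detections are
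paired \cite{LGK,Knill,Christensen}.

This paper asks how far the threshold can be lowered when the pairing is left
as it is. The figure $87.87\%$ is attained by a local model, but that model
imitates a singlet, whose single counts are unbiased. For other states the
single counts reveal something about the pairs that were lost. We use this
information in full, and find the counterpart of Eberhard's bound for the
coincidence-time loophole.

The experiment has two sites, with settings $x$ and $y$. Each emitted pair
gives one result at each site, at times $T$ and $T'$, and is registered as a
coincidence if $|T-T'|<\Delta T$. Since the times may depend on the
settings, so may the set of registered pairs. A result that finds no partner
is left out of the correlations, but is still counted at its own site.

Formally, a hidden-variable model is a probability space $(\Lambda,P)$ with
expectation $E$. Until Theorem~6 we take $x,y\in\{0,1\}$, and $\sigma$
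denotes any of the eight arrays of signs $\sigma_{xy}$ whose product is
$-1$. For results $\pm1$, the known bound reads as follows.

\thm{Theorem 1 (The Larsson--Gill inequality \cite{LG})} Consider a model
with these properties:
\begin{enumerate}
\item \emph{Realism.} The results are random variables on $(\Lambda,P)$,
  and $P$ is the same for all settings.
\item \emph{Locality.} The result $A_x$ at the first site does not depend
  on $y$, nor does the result $B_y$ at the second depend on $x$.
\item \emph{Two outcomes.} $A_x$ and $B_y$ take the values $\pm1$.
\item \emph{Coincidence sets.} At the settings $x,y$ the pair is registered
  on an arbitrary event $\Lambda_{xy}$, of probability $\gamma_{xy}$.
\end{enumerate}
If $\gamma=\min_{x,y}\gamma_{xy}>0$, then for every $\sigma$
\begin{equation}\label{LG}
  \sum_{x,y}\sigma_{xy}E(A_xB_y|\Lambda_{xy})\le\frac6\gamma-4 .
\end{equation}

This inequality uses only part of the data. The experiment provides both
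coincidence and single probabilities,
\begin{equation}\label{data}
\begin{gathered}
  c_{xy}(a,b)=P(\{A_x=a,\,B_y=b\}\cap\Lambda_{xy}),\\
  p_x(a)=P(A_x=a),\qquad q_y(b)=P(B_y=b).
\end{gathered}
\end{equation}
By subtraction, these determine the first moments of the lost pairs,
\begin{equation}
  u_{xy}=\int_{\Lambda\setminus\Lambda_{xy}}A_x\,dP,\qquad
  v_{xy}=\int_{\Lambda\setminus\Lambda_{xy}}B_y\,dP .
\end{equation}
To saturate (\ref{LG}), a model must lose only pairs with
$A_xB_y=-\sigma_{xy}$. That forces $u_{xy}=-\sigma_{xy}v_{xy}$, which can be
checked. Any departure from it tightens the bound.

\thm{Theorem 2 (The coincidence inequality with single counts)} Under
(i)--(iv), for every $\sigma$,
\begin{equation}\label{main}
  \sum_{x,y}\Big(\gamma_{xy}\big[1+\sigma_{xy}E(A_xB_y|\Lambda_{xy})\big]
  +|u_{xy}+\sigma_{xy}v_{xy}|\Big)\le6 ,
\end{equation}
where the first term is read as zero if $\gamma_{xy}=0$.

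\prf The four signs $\sigma_{xy}A_xB_y$ have product $-1$, so
$\sum_{x,y}(1+\sigma_{xy}A_xB_y)\le6$. Integrate each term separately over
$\Lambda_{xy}$ and over its complement. Since
$1+\sigma_{xy}A_xB_y=|A_x+\sigma_{xy}B_y|$, the second integral is at least
$|u_{xy}+\sigma_{xy}v_{xy}|$. \qed

Theorem~1 follows by deleting the terms in $u,v$ and replacing $\gamma_{xy}$
by $\gamma$.

For use in an experiment, take $\sigma_{11}=-1$ and the other signs
positive, and remove the absolute-value bars. Then (\ref{main}) becomes
\begin{equation}\label{CH}
  c_{00}(-,-)+c_{10}(-,-)+c_{01}(-,-)+c_{11}(-,+)
  \le p_0(-)+p_1(-)+q_0(-).
\end{equation}
This is the Clauser--Horne inequality \cite{CH}, arranged so that no
coincidence term has a negative coefficient. It is homogeneous, so the
number of emitted pairs need not be known.

It also survives inefficient detection. Extend (iii) by a value
$\varnothing$ for ``no detection,'' with both results different from
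$\varnothing$ on $\Lambda_{xy}$. Let $\alpha_x$, $\beta$ and $\beta_\pm$ be
the indicators of $A_x=-1$, $B_0=-1$ and $B_1=\pm1$. Because
$\beta_-+\beta_+\le1$, the three cases $\alpha_0+\alpha_1=0,1,2$ give
\begin{equation}\label{point}
  (\alpha_0+\alpha_1)\beta+\alpha_0\beta_-+\alpha_1\beta_+
  \le\alpha_0+\alpha_1+\beta ,
\end{equation}
and (\ref{CH}) follows by integration.

Now let $Q_{xy}(a,b)$ be a quantum distribution with marginals $Q^A_x$ and
$Q^B_y$. An apparatus whose losses do not depend on settings or outcomes
produces
\begin{equation}\label{qdata}
  c_{xy}=\gamma Q_{xy},\qquad p_x=\eta_AQ^A_x,\qquad q_y=\eta_BQ^B_y
\end{equation}
for the detected outcomes. We name the sites so that
$0<\gamma\le\eta_A\le\eta_B\le1$. Equation (\ref{qdata}) describes the data
to be explained; a hidden-variable model may lose pairs in any way that
reproduces them. The relevant parameters are the numbers of unpaired
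detections per coincidence at the two sites,
\begin{equation}
  s=\frac{\eta_A}\gamma-1,\qquad t=\frac{\eta_B}\gamma-1,\qquad 0\le s\le t .
\end{equation}
When $\eta_A=\eta_B=\eta$ we write $\kappa=\gamma/\eta$ for the ratio of
coincidences to singles. In the setting of Theorem~1, $\kappa=\gamma$.

Following Eberhard, take a state proportional to
$|00\rangle+\varepsilon|11\rangle$, with $0<\varepsilon\le1$. At the first
site let the result $-1$ be the projection along
$|1\rangle-(-1)^x\varepsilon r|0\rangle$. At the second site measure the
Pauli operator $Z$ for $y=0$ and $X$ for $y=1$. In units of
$\varepsilon^2/[(1+\varepsilon^2)(1+\varepsilon^2r^2)]$,
\begin{equation}
\begin{gathered}
  Q_{00}(-,-)=Q_{10}(-,-)=1,\qquad
  Q_{01}(-,-)=Q_{11}(-,+)=\tfrac12(1+r)^2,\\
  Q^A_x(-)=1+r^2,\qquad Q^B_0(-)=1+\varepsilon^2r^2 .
\end{gathered}
\end{equation}
Thus (\ref{CH}) is violated when
$2r-r^2[1+2s+(1+t)\varepsilon^2]>2s+t$. With the best $r$, the reciprocal of
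the bracket, the condition is
\begin{equation}\label{viol}
  \big[1+2s+(1+t)\varepsilon^2\big](2s+t)<1 .
\end{equation}
For equal detectors this says
\begin{equation}
  \kappa>\frac{9+3\varepsilon^2-\sqrt{33+30\varepsilon^2+9\varepsilon^4}}4 .
\end{equation}
At $\varepsilon=1$ we recover $3-3/\sqrt2$. The threshold is $0.8355$ at
$\varepsilon=0.5$ and $0.8222$ at $\varepsilon=0.3$, and it tends to
$(9-\sqrt{33})/4\approx0.8139$ as $\varepsilon\to0$.

We next show that no other inequality, state or pair of measurements can
improve on this, even if the detection times are required to be local. The
first step is to build a model for any data that pass (\ref{main}). This
extends Fine's theorem \cite{Fine}, and uses his device of gluing two triple
distributions; for the detection loophole, compare ref.~\cite{Branciard}.
To make room for $\varnothing$, we let one site have any finite set of
results.

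\thm{Theorem 3 (Completeness)} Let the first site have results in a finite
set $V$, and the second in $\{\pm1\}$. Let $p_x,q_y$ be probability
distributions, and let $c_{xy}\ge0$ have row sums at most $p_x$ and column
sums at most $q_y$. Suppose that (\ref{main}) holds for every $\sigma$ after
every relabelling $w_0,w_1:V\to\{\pm1\}$ of the results at the first site.
Then the data arise from a model obeying (i) and (ii), in which
\begin{equation}
  \Lambda_{xy}=\{|T_x-T'_y|<\Delta T\}
\end{equation}
and each time depends only on $\lambda\in\Lambda$ and the local setting. If
$V=\{\pm1\}$, no relabelling is needed.

\prf We use the Fr\'echet bound. Among nonnegative measures on $\{\pm1\}^2$
with given marginals, and hence given first moments $u,v$, the least
integral of $1\pm ab$ is $|u\pm v|$. Indeed, the masses of the two points
with $ab=\pm1$ differ by $|u\pm v|/2$, and equal amounts can be moved from
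them to the other two points until one is empty.

Call a distribution $\pi_{xy}\ge c_{xy}$ with marginals $p_x,q_y$ a
\emph{completion}. The difference $\pi_{xy}-c_{xy}$ is any nonnegative
matrix with prescribed row and column sums, so the completions form a
nonempty polytope. A completion of relabelled data lifts to one of the
original data, by splitting the rows of this difference proportionally.
By the Fr\'echet bound, the left side of (\ref{main}) for the relabelled
data therefore equals
\begin{equation}\label{minform}
  4+\min\sum_{x,y}\sigma_{xy}\sum_a w_x(a)m_{xy}(a),\qquad
  m_{xy}(a)=\sum_b b\,\pi_{xy}(a,b),
\end{equation}
the minimum being over completions.

For each $x$, consider the distributions of $(A_x,B_0,B_1)$ in which both
$(A_x,B_0)$ and $(A_x,B_1)$ are distributed as completions. Their values of
$E(B_0B_1)$ form a nonempty closed interval $H_x$. Applying the Fr\'echet
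bound on each event $A_x=a$ gives its endpoints,
\begin{equation}
  -1+\min\sum_a|m_{x0}(a)+m_{x1}(a)|,\qquad
  1-\min\sum_a|m_{x0}(a)-m_{x1}(a)| .
\end{equation}
Suppose the two intervals are disjoint, say with $H_0$ to the left. Then
\begin{equation}\label{gap}
  \min\sum_a|m_{00}(a)-m_{01}(a)|+\min\sum_a|m_{10}(a)+m_{11}(a)|>2 .
\end{equation}
By the minimax theorem, each of these minima has the form
\begin{equation}
  \max_{w\in[-1,1]^V}\Big[\min\sum_aw(a)m_{x0}(a)
  +\min\sum_a\big({\mp}w(a)\big)m_{x1}(a)\Big].
\end{equation}
An inner minimum is attained by assigning the unpaired results $b=+1$ to the
values $a$ with the smallest coefficients. This assignment depends only on
the order of the numbers $w(a)$. The bracket is therefore linear on each
simplex $-1\le w(a_1)\le\dots\le w(a_{|V|})\le1$, and is maximal at a
vertex, where $w$ takes only the values $\pm1$. Hence (\ref{gap}) makes
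(\ref{minform}) exceed $6$ for some relabelling, contrary to hypothesis.

Choose triple distributions with a common value of $E(B_0B_1)$. They give
the same distribution to $(B_0,B_1)$, so we can join them by making $A_0$
and $A_1$ independent given $(B_0,B_1)$. Mark each pair $(x,y)$ with
conditional probability $c_{xy}(A_x,B_y)/\pi_{xy}(A_x,B_y)$, and let
$\lambda$ consist of the four results and the marks. The marked pairs are
edges of a four-cycle whose vertices are the four local settings. If all
edges are marked, set all times to $0$. Otherwise the marked graph is a
union of paths, possibly single vertices. Give consecutive vertices of a
path consecutive integer times, and keep different paths at least two units
apart. With $\Delta T=3/2$, exactly the marked pairs are coincident, and
(\ref{data}) holds.

Finally, let $V=\{\pm1\}$. The relabelling $w_x(a)=-a$ only changes
$\sigma$. If, say, $w_0$ is constant, then for any completions this constant
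and $(w_1(A_1),B_0,B_1)$ have a joint distribution, so (\ref{minform}) is at
most $6$ automatically. \qed

The staggered integer times are borrowed from the singlet model of
ref.~\cite{LG}. It remains to decide when all quantum data pass
(\ref{main}). This leads to a CHSH operator tilted by three marginals, which
we bound by a sum of squares; tilts by one and two marginals are treated in
refs.~\cite{BP,Gigena}.

\thm{Theorem 4 (The exact quantum threshold)} With two settings and two
outcomes per site, some quantum data of the form (\ref{qdata}) admit no
local model if and only if
\begin{equation}\label{region}
  (1+2s)(2s+t)<1 .
\end{equation}
For equal detectors the condition is $\kappa>(9-\sqrt{33})/4$. When
(\ref{region}) holds, two qubits exclude all models with arbitrary
coincidence sets. When it fails, the data of every quantum system have a
model with local detection times.

\prf If (\ref{region}) holds, so does (\ref{viol}) for small $\varepsilon$.
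For $s=t=1/\kappa-1$, it reads $2\kappa^2-9\kappa+6<0$, which gives the
stated threshold.

Suppose that $(1+2s)(2s+t)\ge1$. Let a fraction $1-\eta_B$ of the pairs give
no detection at either site. On the remaining pairs we must reproduce
\begin{equation}
  c_{xy}=\frac{Q_{xy}}{1+t},\quad p_x(\pm)=\frac{1+s}{1+t}Q^A_x(\pm),\quad
  p_x(\varnothing)=\frac{t-s}{1+t},\quad q_y=Q^B_y .
\end{equation}
We apply Theorem~3 with $V=\{+1,-1,\varnothing\}$. By dilation the
measurements may be taken projective. After a relabelling they are given by
Hermitian operators $\hat A_x,\hat B_y$ that square to $1$, with
$[\hat A_x,\hat B_y]=0$, and $\varnothing$ has become a sign $e_x$. Put
\begin{equation}
  S=\sum_{x,y}\sigma_{xy}\langle\hat A_x\hat B_y\rangle,\quad
  U_x=s\langle\hat A_x\rangle+(t-s)e_x,\quad W_y=t\langle\hat B_y\rangle .
\end{equation}
Multiplied by $1+t$, inequality (\ref{main}) says that for all signs
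$\tau_{xy}$
\begin{equation}\label{need}
  S+M\le2+6t,\qquad M=\sum_{x,y}\tau_{xy}(U_x+\sigma_{xy}W_y).
\end{equation}
The coefficient in $M$ of each of $U_0,U_1,W_0,W_1$ is a sum of two signs.
The product of all eight signs is $\prod\sigma_{xy}=-1$, so an odd number of
the coefficients vanish.

If three vanish, then $M\le2t$. Our assumption gives $3t(1+2t)\ge1$, so
$t\ge(\sqrt{33}-3)/12>(\sqrt2-1)/2$. Now (\ref{need}) follows from
Tsirelson's bound $S\le2\sqrt2$ \cite{Tsirelson}.

If only one vanishes, suppose first that it belongs to the second site, say
to $W_1$. Changing the signs of observables, together with the $e_x$, we can
make the other three coefficients $+2$. Then all $\tau_{xy}=1$ and
$\sigma_{00}=\sigma_{10}=1$, and we can choose the sign of $\hat B_1$ so
that $\sigma_{01}=-\sigma_{11}=1$. Since $e_x\le1$, (\ref{need}) follows if
the operator
\begin{equation}
  F(s,t)=2+4s+2t-(\hat A_0+\hat A_1)(\hat B_0+2s)
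  -(\hat A_0-\hat A_1)\hat B_1-2t\hat B_0
\end{equation}
is nonnegative. If the vanishing coefficient belongs to the first site, the
same steps lead to $F(t,s)$ with the sites exchanged, and
$(1+2t)(2t+s)\ge1$ because $t\ge s$. It is therefore enough to prove
$F(s,t)\ge0$ for all $s,t\ge0$ with $(1+2s)(2s+t)\ge1$.

The operator $F$ increases with $s$ and with $t$, so we may assume
$(1+2s)(2s+t)=1$, and then $t\le1$. Let
\begin{equation}
  R=1-\tfrac12(\hat A_0+\hat A_1),\qquad D=\tfrac12(\hat A_0-\hat A_1),\qquad
  \Pi=\tfrac12(1-\hat B_0).
\end{equation}
We have $0\le R\le2$, $R^2+D^2=2R$ and $RD+DR=2D$, and $\Pi$ is a projector
commuting with $R$. Consequently
\begin{equation}
\begin{split}
  F&=(1+2s)(R^2+D^2)+4(1+t-R)\Pi-2D\hat B_1\\
   &=\big(\sqrt{1+2s}\,D\hat B_1-\sqrt{2s+t}\,R\big)^2+(1-t)R^2(1-\Pi)\\
   &\qquad+\big[(2-R)^2+t(4-R^2)\big]\Pi ,
\end{split}
\end{equation}
and each of the last three terms is nonnegative. \qed

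At $s=0$, condition (\ref{region}) becomes $\gamma/\eta_B>1/2$, the known
detection threshold when one detector is perfect \cite{CL,BGSS}. Theorem~4
thus gives the exact boundary when detection and coincidence losses occur
together. Larsson and Gill also asked for an analysis that includes memory.
For (\ref{CH}) this can be done with the martingale method of
refs.~\cite{Gill,ZGK}.

\thm{Theorem 5 (Coincidence, detection and memory)} Suppose that, given the
settings and results of all earlier pairs, the settings of the next pair are
uniform on $\{0,1\}^2$ and independent of its results
$A_0,A_1,B_0,B_1\in\{+1,-1,\varnothing\}$. Any rule may decide which pairs
are registered as coincident. Let $N_C$ be the running count of coincidences
of the four kinds on the left of (\ref{CH}), and $N_S$ that of detections of
the three kinds on the right. For fixed $0<\delta<1$ and $K>1$, the
probability that
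\begin{equation}\label{test}
  (1+\delta)^{N_C}(1-\delta)^{N_S-N_C}
\end{equation}
ever reaches $K$ is at most $1/K$.

\prf The quantity (\ref{test}) increases with $N_C$, so we may register
every pair that is detected at both sites. The increments $(n_C,n_S)$ due to
one pair are then $(0,0)$, $(0,1)$, $(1,1)$ or $(1,2)$. They multiply
(\ref{test}) by $1$, $1-\delta$, $1+\delta$ or $1-\delta^2$, in each case by
at most $1+\delta(2n_C-n_S)$. The average of $2n_C-n_S$ over the settings is
half the left side of (\ref{point}) minus half the right side, so it is not
positive. Hence (\ref{test}) is a nonnegative supermartingale starting at
$1$, and the maximal inequality gives the claim. \qed

For independent, identically distributed pairs that violate (\ref{CH}), the
law of large numbers shows that (\ref{test}) grows exponentially when
$\delta$ is small enough.

With more settings the threshold falls further. Discarding pairs cannot
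increase the number of wins in a nonlocal game. The games of
ref.~\cite{BRSW}, which have $k$ outcomes and a quantum-to-classical ratio
of order $k/\log^2k$, therefore give thresholds $O((\log^2k)/k)$. With single
counts we can find the exact value for every $k$, including $k=2$.

\thm{Theorem 6 (Any number of settings)} Allow any finite number of
settings and at most $k\ge2$ detected outcomes per site, with equal
detectors. Some quantum data of the form (\ref{qdata}) admit no model
obeying (i), (ii) and (iv) if and only if $\kappa>1/k$.

\smallskip
The test below is a $k$-valued variant of the Boolean hidden matching
problem, and we follow the Fourier method of ref.~\cite{GKKRW}. The passage
from communication problems to Bell tests with rare detections goes back to
refs.~\cite{Massar,LLR}.

\prf Let $\kappa\le1/k$. By adding pairs that give no detections, it
suffices to treat $\eta=1$. Label the outcomes by $\mathbb Z_k$, and let
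$(i,j,\theta)$ be uniform on $\mathbb Z_k\times\mathbb Z_k\times[0,1)$. The
first site outputs $i$ if $\theta<kp_x(i)$. Otherwise it uses independent
randomness to output $a$ with probability proportional to
$\max\{p_x(a)-1/k,0\}$. This gives the marginal $p_x$. The second site does
the same with $j$, $\theta$ and $q_y$. We claim that
\begin{equation}\label{dom}
  P(A_x=a,B_y=b)\ge\frac1k\min\{p_x(a),q_y(b)\}\ge\kappa Q_{xy}(a,b).
\end{equation}
If $p_x(a)$ and $q_y(b)$ are both at most $1/k$, the event $i=a$, $j=b$,
$\theta<k\min\{p_x(a),q_y(b)\}$ proves the claim. If $q_y(b)>1/k$, the event
$j=b$ forces $B_y=b$ and is independent of $A_x$, so the left side is at
least $p_x(a)/k$. The case $p_x(a)>1/k$ is symmetric. Given (\ref{dom}), we
mark pairs as in Theorem~3 and let $\Lambda_{xy}$ be the event that $(x,y)$
is marked.

For the converse, take a maximally entangled state of local dimension
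$n=kL$ with $L$ even, and put $\omega=e^{2\pi\mathrm i/k}$. The first site
has settings $x\in\mathbb Z_k^n$ and two outcomes. Its outcome $1$ is the
projection on the complex conjugate of
$\phi_x=n^{-1/2}\sum_i\omega^{x_i}|i\rangle$. This has probability $1/n$ and
leaves the second system in the state $\phi_x$. A setting $y$ consists of a
vector $z\in\mathbb Z_k^n$ and a bijection $i\mapsto(\ell_i,j_i)$ from
$\{1,\dots,n\}$ to $\{1,\dots,L\}\times\mathbb Z_k$, which divides the
coordinates into $L$ blocks. The second site measures in the orthonormal
basis
\begin{equation}
  |\ell,b\rangle=k^{-1/2}\sum_{i:\,\ell_i=\ell}\omega^{z_i+bj_i}|i\rangle
\end{equation}
and reports $b\in\mathbb Z_k$. Let $X_{y,b}$ be the set of $x$ of the form
$x_i=z_i+bj_i+h_{\ell_i}$ with $h\in\mathbb Z_k^L$. For such $x$, the state
$\phi_x$ gives the result $b$ with certainty. Let $J$ be the average of
$c_{xy}(1,b)$ over uniform $y$, $b$ and $x\in X_{y,b}$. The quantum data have
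$J=\gamma/n$.

In a local model, fix $\lambda$. Let $f(x)$ be the indicator of $A_x=1$, with
mean $\alpha$ over all $x$ and mean $f_{y,b}$ over $X_{y,b}$. Let $f_y$ be
the average of $f_{y,b}$ over $b$; its average over $y$ is $\alpha$. At most
one $b$ equals $B_y(\lambda)$, so the contribution of $\lambda$ to $J$ is at
most
\begin{equation}\label{contrib}
  \frac1k\operatorname*{avg}_y\max_bf_{y,b}\le\frac\alpha k+\sqrt G,\qquad
  G=\operatorname*{avg}_{y,b}(f_{y,b}-f_y)^2 .
\end{equation}
Write $f(x)=\sum_\xi\hat f(\xi)\omega^{\xi\cdot x}$. Averaging over $h$ keeps
the terms in which $\xi$ sums to zero on every block. Subtracting $f_y$
removes those with $\sum_ij_i\xi_i=0$. Parseval's identity in $z$ gives
\begin{equation}
  G=\sum_\xi|\hat f(\xi)|^2\rho(\xi),
\end{equation}
where $\rho(\xi)$ is the probability, over the bijection, that all block
sums vanish and $\sum_ij_i\xi_i\ne0$ in $\mathbb Z_k$.

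We bound $\rho$ for large $n$, with constants depending only on $k$. Adding
a constant to all coordinates of $\xi$ changes neither condition, since the
blocks have size $k$ and $L$ is even. So let $0$ be a most frequent value in
$\xi$, and let $d$ be the number of nonzero coordinates. The block sums can
vanish only if no block contains exactly one of these. Thus $\rho=0$ for
$d\le1$, and $\rho\le k/n$ for $d=2$.

For $3\le d\le n^{1/8}$, place the nonzero coordinates one at a time. At
least two must fall in blocks already occupied, so
$\rho\le d^2[dk/(n-d)]^2=O(n^{-3/2})$. For $d>n^{1/8}$, repeat the following
$\lfloor n^{1/8}/k\rfloor$ times: choose a nonzero coordinate not yet
revealed, and reveal its block. At least $n/k-n^{1/8}$ zero coordinates stay
unrevealed, so at each step the other members of the block are all zero with
conditional probability at least $(2k)^{-k}$. Hence $\rho$ is exponentially
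small in $n^{1/8}$. As $\sum|\hat f|^2=\alpha$, the terms with $d\ge3$
contribute $O(\alpha n^{-3/2})$ to $G$.

For $d=2$ we use hypercontractivity \cite[Ch.~10]{ODonnell}: if $g$ is a sum
of functions that each depend on at most two of $n$ independent uniform
variables in $\mathbb Z_k$, then $\|g\|_4\le C_k\|g\|_2$, with $C_k$
independent of $n$. The complex case follows from the real one by taking
real and imaginary parts. For $\nu\in\mathbb Z_k$, let $g_\nu$ be the part
of the Fourier series of $f(x)\omega^{-\nu\sum_ix_i}$ whose frequencies have
exactly two nonzero coordinates. H\"older's inequality gives
\begin{equation}
  \|g_\nu\|_2^2\le\|f\|_{4/3}\|g_\nu\|_4\le C_k\alpha^{3/4}\|g_\nu\|_2 .
\end{equation}
The terms with $d=2$ therefore have total weight
$\sum_\nu\|g_\nu\|_2^2=O(\alpha^{3/2})$, and
\begin{equation}
  \sqrt G=O\big(\alpha^{3/4}n^{-1/2}+\alpha^{1/2}n^{-3/4}\big).
\end{equation}
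The single counts require $E(\alpha)=\eta/n\le1/n$. Averaging
(\ref{contrib}) over $\lambda$ and using Jensen's inequality, we obtain
$\gamma=nJ\le\eta/k+O(n^{-1/4})$. If $\kappa>1/k$, this fails for large
$n$. \qed

The model in Theorem~6 uses the full freedom of (iv), as the inequality of
ref.~\cite{LG} permits. Unlike the model in Theorem~3, it is not claimed to
have local detection times. The test needs a large dimension and very many
settings, so its interest is one of principle.

The test (\ref{CH}), by contrast, needs only two qubits, two settings per
site, one detector at the first site and two at the second. Like
Theorem~1, it assumes that a pair gives at most one detection at each site
and that a coincidence joins detections from the same pair. Sources that
send several staggered pulses to a site \cite{Knill,Christensen} fall
outside this framework. They are handled by fixed time slots, summed windows
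\cite{LGK} or distances between time-tag sequences \cite{Knill}. Those
methods use the timing record in a different way, and with them Eberhard's
$2/3$ remains the relevant limit when the jitter is small. Our optimality
statements concern the data (\ref{data}), which are what an ordinary
coincidence circuit and its local counters provide.

In conclusion, the single counts complete the Larsson--Gill inequality to a
necessary and sufficient condition for a local model. They lower the
critical coincidence probability from $87.87\%$ to exactly
$(9-\sqrt{33})/4\approx81.39\%$ with two settings, and to exactly one half
when two-outcome measurements with any number of settings are allowed.
Whether two qubits can go below $81.39\%$ with more settings remains open.

\end{document}
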